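\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Power-associative deformation quantizations]{Power-associative deformation quantizations\\ of almost Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the star products in which cubes are unambiguous, that is, $(a\star a)\star a=a\star(a\star a)$, in the direction of any bivector field that is nonzero on a dense set. Such a product is automatically power-associative, and its anticommutator defines a special Jordan algebra. Locally on a dense open set, either the anticommutator is equivalent to the pointwise product, or the bivector is conformally Poisson and the star product is obtained from an associative one by applying a differential operator to the commutator. For magnetic monopoles and the $R$-flux, only the first possibility occurs. We also determine all flexible star products, and obtain a dichotomy for power-associative deformations of arbitrary almost Poisson domains.
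\end{abstract}

\maketitle

\section{Introduction}

This paper is about quantizing almost Poisson algebras \cite{CW,Sh}. These are commutative associative algebras with an antisymmetric bracket for which the Leibniz rule
\[
\{ab,c\}=\{a,c\}b+a\{b,c\}
\]
is required and the Jacobi identity is not. Any bivector field $\pi$ on a manifold gives such a bracket on functions, $\{a,b\}=\pi(da,db)$.

If the Jacobi identity holds, Kontsevich's theorem \cite{Ko} provides an associative star product in the sense of \cite{BFFLS}. It fails for a charged particle in a distribution of magnetic monopoles, and for closed strings in an $R$-flux background. The star products used there \cite{KV,MSS} are therefore nonassociative, and one would like to know how much of associativity can be kept; see the question of Stasheff \cite{St}. Bojowald, Brahma, B\"uy\"uk\c{c}am and Strobl \cite{BBBS} proved that monopole star products are not alternative. Vassilevich and Oliveira \cite{VO} proved that an alternative star product is associative whenever $\pi$ is nonzero on a dense set. They also noted that the two-term product $ab+\frac{\hbar}{2}\{a,b\}$ is flexible, and left open what other flexible star products there are. Dotsenko \cite{Do} studied the operads whose associated graded is the Poisson or the almost Poisson operad. He found only the Livernet--Loday family in the first case, and only the operad of the two-term product in the second. His results concern whole classes of algebras, and they do not say which quantizations one given bracket has.

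We fix one bivector, and we impose only the identity
\begin{equation}\label{eq:cube}
(a\star a)\star a=a\star(a\star a).
\end{equation}
It holds in alternative, right alternative, flexible, noncommutative Jordan and power-associative algebras \cite{Al}. In physical terms, it asks that the square of a Hamiltonian commute with that Hamiltonian.

Our main result, Theorem \ref{th:main}, shows that this identity leaves just two possibilities, locally on a dense open subset of $\{\pi\ne0\}$. In the first, the star product is equivalent to
\[
ab+\frac{\hbar}{2}P(da\wedge db)
\]
for a formal differential operator $P$ on two-forms, so that squares of observables receive no quantum corrections. In the second, there is an \emph{associative} product with the same anticommutator as $\star$, and the two commutators are related by an invertible differential operator. This forces $u\pi$ to be Poisson for some nowhere vanishing function $u$, and every such bivector does have a quantization of this kind. In both cases $\star$ is power-associative and its anticommutator is a special Jordan product.

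It follows that for monopoles and for the $R$-flux, every star product with a nonassociative anticommutator violates \eqref{eq:cube}. It also follows that each individual flexible star product satisfies the relations found in \cite{Do}, with the parameter allowed to be a central element (Theorem \ref{th:flex}); this settles the question left by \cite{VO}. Finally, if one assumes full power-associativity, the dichotomy ``associative anticommutator or conformally Poisson bracket'' holds for all formal deformations of all almost Poisson domains, with no smoothness or locality assumption (Theorem \ref{th:domain}).

These results have several algebraic relatives. Jordan, von Neumann and Wigner \cite{JNW} derived the Jordan identity from power-associativity and positivity in finite dimension. Products satisfying \eqref{eq:cube} whose commutator is a prescribed Lie bracket, semisimple or coming from a prime associative ring, were studied in \cite{Be,BC,Br}. Strongly prime noncommutative Jordan algebras were described by Skosyrski\u{\i} \cite{Sk}. In our situation neither the Jacobi identity nor the Jordan identity is available at the outset. We borrow the polarization of a product from \cite{MR}, and the two consistency conditions for the Leibniz rule from the proof of \cite[Th.~4.1]{Do}. The main new step is the solution of the functional equation \eqref{eq:main} below.

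\section{Star products and symbols}

Let $M$ be a manifold, and let $A$ be its algebra of smooth functions with values in $\kk=\mathbb{R}$ or $\mathbb{C}$. An \emph{operator} is a polydifferential operator, locally of finite order, and a \emph{formal operator} is a power series in $\hbar$ of these. An operation is \emph{normalized} if it vanishes whenever one of its arguments is $1$. A \emph{star product} for a bivector field $\pi$ is a product on $A[[\hbar]]$ of the form
\[
a\star b=ab+\sum_{r\ge1}\hbar^rC_r(a,b),\qquad C_1(a,b)-C_1(b,a)=\pi(da,db),
\]
where the $C_r$ are normalized operators. No associativity is assumed. Two star products are \emph{equivalent} if they are intertwined by a formal operator $1+O(\hbar)$ that fixes the unit. We identify a bivector with its bracket, and we put
\[
a\circ b=\tfrac12(a\star b+b\star a),\qquad [a,b]=\tfrac1\hbar(a\star b-b\star a).
\]

For any commutative product $\circ$ and any antisymmetric operation $g$, write
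\begin{align*}
\alpha(a,b,c)&=(a\circ b)\circ c-a\circ(b\circ c),\\
\Lambda_g(a,b;c)&=g(a\circ b,c)-g(a,c)\circ b-a\circ g(b,c),\\
Q_g(a,b,c)&=g(b,g(a,c)).
\end{align*}
The sum of the three cyclic permutations of a trilinear operation $F$ is denoted by $F^\Sigma$. Thus $J_g=Q_g^\Sigma$ is the Jacobiator of $g$. We call $g$ \emph{cyclic} if
\begin{equation}\label{eq:cyclic}
g(a\circ b,c)+g(b\circ c,a)+g(c\circ a,b)=0.
\end{equation}
Identity \eqref{eq:cube} reads $[a\circ a,a]=0$, so it holds if and only if $[-,-]$ is cyclic. If $g$ is cyclic, then so is $Dg$ for every linear map $D$.

The \emph{Livernet--Loday relations} with parameter $t$ are
\begin{equation}\label{eq:LL}
\Lambda_g=0,\qquad \alpha=tQ_g,\qquad J_g=0;
\end{equation}
see \cite{MR}, and \cite{GP} for their earlier appearance in physics. They imply that $a\circ b+s\,g(a,b)$ is associative, where $s$ is an adjoined square root of $t$.

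We call a star product \emph{classical} if it is equivalent to $ab+\frac{\hbar}{2}P(da\wedge db)$, where $P=\pi+O(\hbar)$ is a formal operator from two-forms to functions. We call it \emph{conformally associative} if $\circ$ and $g=D[-,-]$ satisfy \eqref{eq:LL} for some nonzero $t\in\hbar\kk[[\hbar]]$ and some formal operator $D=u+O(\hbar)$, where $u$ is a nowhere vanishing function. In that case $u\pi$ is Poisson. Star products of both kinds are power-associative, since the $\circ$-powers of one element span an associative $\circ$-subalgebra on which the bracket vanishes.

We shall need some identities in four variables. For a trilinear operation $F$, set
\begin{align*}
\delta F(a,b,c,e)={}&a\circ F(b,c,e)-F(a\circ b,c,e)+F(a,b\circ c,e)\\
&-F(a,b,c\circ e)+F(a,b,c)\circ e,\\
E(g,F)(a,b,c,e)={}&g(F(a,b,c),e)+g(F(b,a,e),c)\\
&+g(F(c,e,a),b)+g(F(e,c,b),a)\\
&-F^\Sigma(b,g(a,c),e)-F^\Sigma(a,g(b,e),c).
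\end{align*}
Note that $E$ is bilinear in $(g,F)$ and does not involve the product.

\begin{lemma}\label{lm:id}
Let $\circ$ be commutative and let $g$ be antisymmetric.
\begin{enumerate}
\item We have $\alpha(a,b,c)=-\alpha(c,b,a)$, $\alpha^\Sigma=0$ and $\delta\alpha=0$. If $\Lambda_g=0$, then $g$ is cyclic and $\delta Q_g=0$.
\item We have $E(g,Q_g)=0$. If $g$ is cyclic, then $E(g,\alpha)=0$.
\item For $X=g(-,e)$, we have
\begin{multline*}
\Lambda_g(a\circ b,c;e)+\Lambda_g(a,b;e)\circ c-\Lambda_g(a,b\circ c;e)-a\circ\Lambda_g(b,c;e)\\
=X\alpha(a,b,c)-\alpha(Xa,b,c)-\alpha(a,Xb,c)-\alpha(a,b,Xc).
\end{multline*}
\item Put $R(a,b;c,e)=\Lambda_g(a,b;c\circ e)-\Lambda_g(a,b;c)\circ e-c\circ\Lambda_g(a,b;e)$. Then
\begin{multline*}
R(a,b;c,e)+R(c,e;a,b)=\alpha(b,g(a,c),e)+\alpha(b,g(a,e),c)\\
+\alpha(a,g(b,c),e)+\alpha(a,g(b,e),c).
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
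In this proof we write $\circ$ as juxtaposition. The assertions about $\alpha$ in (1) follow by expansion, and the cyclic sum of $\Lambda_g$ is the left-hand side of \eqref{eq:cyclic}. Expanding $\delta Q_g$ by the Leibniz rule leaves
\[
-g(a,e)g(c,b)-g(c,a)g(b,e)-g(a,c)g(b,e)-g(b,c)g(a,e)=0.
\]

For (2), put $x=g(a,c)$ and $y=g(b,e)$. The first and third terms of $E(g,Q_g)$ add up to $J_g(b,x,e)+g(y,x)$, and the second and fourth to $J_g(a,y,c)+g(x,y)$. Hence $E(g,Q_g)=0$. If $g$ is cyclic, then $g((ab)c,e)+g((ab)e,c)=g(ab,ce)$, and antisymmetry gives
\[
g((ab)c,e)+g((ab)e,c)+g((ce)a,b)+g((ce)b,a)=0.
\]
Subtracting the same identity with $a$ and $c$ interchanged, we get $E(g,\alpha)=0$.

For (3), apply $X$ to $(ab)c-a(bc)$. For (4), expand $g(ab,ce)$ starting from its first argument, expand it starting from its second argument, and compare.
\end{proof}

In the rest of this section, ``cyclic'' and $\delta$ refer to the pointwise product. A trilinear operation $\tau$ is \emph{admissible} if it is normalized, antisymmetric in its outer arguments, and satisfies $\delta\tau=0$. By Lemma \ref{lm:id}, the first nonzero coefficient $T$ of the associator $\alpha$ of a star product is admissible and has $T^\Sigma=0$, and \eqref{eq:cube} implies $E(\pi,T)=0$.

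By a \emph{ball} we mean a coordinate ball that is relatively compact in its chart, so that all our operators have finite order on it. An operator $F$ on a ball is determined by its \emph{symbol}, the polynomial in covectors $\xi_i\in V=\kk^{\dim M}$ defined by
\[
F(e^{\xi_1x},\dots,e^{\xi_nx})=F(x;\xi_1,\dots,\xi_n)\,e^{(\xi_1+\dots+\xi_n)x}.
\]
The \emph{degree} of $F$ is the total degree of its symbol. A normalized trilinear operator of degree at most three is a tensor. Substituting a pointwise product for an argument amounts to adding covectors, so admissibility and cyclicity can be checked at each point and in each degree. When operators are composed, derivatives of their coefficients do not contribute to the top degree.

For normalized polynomials $\varphi$ and $\gamma$ in one and two covectors, put
\begin{align*}
\delta\varphi(\xi,\eta)&=\varphi(\xi+\eta)-\varphi(\xi)-\varphi(\eta),\\
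\delta\gamma(\xi,\eta,\zeta)&=\gamma(\xi,\eta)+\gamma(\xi+\eta,\zeta)-\gamma(\eta,\zeta)-\gamma(\xi,\eta+\zeta).
\end{align*}
Up to sign, these are Hochschild differentials. By the Hochschild--Kostant--Rosenberg theorem \cite{HKR}, the cohomology of this complex consists of the alternating multilinear forms. For homogeneous polynomials of degree $N$ over a field of characteristic zero, this gives the following two facts.
\begin{itemize}
\item[(H1)] If $\gamma$ is symmetric and $\delta\gamma=0$, then $\gamma=\delta\varphi$ for $\varphi(\xi)=\gamma(\xi,\xi)/(2^N-2)$.
\item[(H2)] If $\tau$ is admissible and $N\ge4$, then $\tau=\delta\gamma$ with $\gamma$ symmetric. In particular, $\tau^\Sigma=0$.
\end{itemize}
In (H2), one makes $\gamma$ symmetric by averaging it with $\gamma^{\op}(\xi,\eta)=\gamma(\eta,\xi)$, which has the same coboundary.

Cyclic operators are also easy to describe. If $v$ is an antisymmetric cyclic symbol, put $\ell_p(\eta)=v(p-\eta,\eta)$. Then $\ell_p(p-\eta)=-\ell_p(\eta)$, and $\ell_p(\xi)+\ell_p(\eta)+\ell_p(\zeta)=0$ whenever $\xi+\eta+\zeta=p$. Therefore
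\begin{equation}\label{eq:ell}
v(\xi,\eta)=\ell_{\xi+\eta}(\eta),\qquad \ell_p\text{ is linear},\qquad \ell_p(p)=0.
\end{equation}

\begin{lemma}\label{lm:classical}
A star product that satisfies \eqref{eq:cube} and has $\alpha=0$ is classical.
\end{lemma}

\begin{proof}
By (H1) and a partition of unity, the lowest correction to the pointwise product in $\circ$ is a coboundary, so it can be removed by an equivalence. Proceeding order by order, we may assume that $a\circ b=ab$. Each coefficient of $[-,-]$ is then cyclic. View $\ell$ in \eqref{eq:ell} as a one-form on $V$. Its contraction with the Euler field is zero. So if its coefficients are homogeneous of degree $m$, Cartan's formula gives $(m+1)v(\xi,\eta)=(d\ell)_{\xi+\eta}(\xi,\eta)$. This is the symbol of an operator of the form $P(da\wedge db)$, and such local expressions are glued by a partition of unity.
\end{proof}

\section{Prelude: the case of constant coefficients}

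In this section $V$ is a finite-dimensional vector space over any field of characteristic zero, and $\omega\neq0$ is an antisymmetric bilinear form on $V$. We identify operators with constant coefficients with their symbols. The symbol of $Q_\omega$ is
\[
\kappa(\xi_1,\xi_2,\xi_3)=\omega(\xi_2,\xi_1+\xi_3)\,\omega(\xi_1,\xi_3)=\tfrac12\delta(\omega^2).
\]
Since $\omega$ has rank at least two, the coefficients of the linear form $\omega(q,-)$ are polynomials in $q$ with no common factor. Consequently,
\begin{equation}\label{eq:gauss}
\text{if $f$ is rational and $f(q)\,\omega(q,\eta)^j$ is polynomial, then $f$ is polynomial.}
\end{equation}

\begin{proposition}\label{prop:const}
Let $\tau$ be an admissible homogeneous polynomial of degree $N$ with $E(\omega,\tau)=0$. If $N\ne4$, then $\tau=0$. If $N=4$, then $\tau$ is a multiple of $\kappa$.
\end{proposition}

\begin{proof}
Write $w_i=\omega(\xi_4,\xi_i)$. Suppose first that $N=3$, so that $\tau$ is trilinear, and put $F(\xi,\eta)=\tau(\xi,\eta,\xi_4)$. The terms of $E(\omega,\tau)$ that are quadratic in $\xi_4$ give
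\[
F(\xi_2,\xi_1)w_3+\bigl(F(\xi_3,\xi_1)-F(\xi_1,\xi_3)\bigr)w_2-F(\xi_2,\xi_3)w_1=0.
\]
For $\xi_2=\xi_1$ and $\xi_3=\xi_4$, this says $\tau(\xi_1,\xi_4,\xi_4)w_1=0$. Thus $\tau$ is alternating. Setting only $\xi_2=\xi_1$, we now get $3F(\xi_3,\xi_1)w_1=0$, so $\tau=0$.

Let $N\ge4$. By (H2), we have $\tau=\delta\gamma$ with $\gamma$ symmetric. With $p=\xi_1+\dots+\xi_4$, the equation becomes
\begin{multline}\label{eq:main}
\tau(\xi_1,\xi_2,\xi_3)\,\omega(p,\xi_4)+\tau(\xi_2,\xi_1,\xi_4)\,\omega(p,\xi_3)\\
+\tau(\xi_3,\xi_4,\xi_1)\,\omega(p,\xi_2)+\tau(\xi_4,\xi_3,\xi_2)\,\omega(p,\xi_1)=0.
\end{multline}

\emph{Step 1: removing the linear part of $\gamma$.} Let $B_\xi(z)$ be the part of $\gamma(\xi,z)$ that is linear in $z$. We regard $B$ as a one-form on $V$ and put $\Phi=dB$. Then $\Phi_\xi(y,z)$ is the part of $\tau(y,\xi,z)$ that is bilinear in $y,z$.

Fix $q\in V$, and consider the functions $w(\eta)=\omega(q,\eta)$ and $\gamma_q(\eta)=\gamma(q-\eta,\eta)$. Let $\theta_\eta(y)$ be the part of $\tau(q-\eta,y,\eta)$ that is linear in $y$. The one-form $\theta$ vanishes at $\eta=0$ and at $\eta=q$, because $\tau$ is normalized. From $\tau=\delta\gamma$ we get
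\begin{equation}\label{eq:theta}
\theta_\eta=B_{q-\eta}-B_\eta-(d\gamma_q)_\eta,\qquad (d\theta)_\eta=-\Phi_{q-\eta}-\Phi_\eta.
\end{equation}
Substitute $(\xi_1,\xi_2,\xi_3,\xi_4)=(q-\eta,y,\eta,z)$ in \eqref{eq:main}. The part that is bilinear in $y,z$ reads
\begin{equation}\label{eq:wtheta}
\theta_\eta(y)w(z)-\theta_\eta(z)w(y)=w(\eta)\,(d\theta)_\eta(y,z).
\end{equation}
Take $y=q$ and $z$ with $w(z)\ne0$, and differentiate with respect to $\eta$ in the direction $z$ at a point $\eta=sq$. Since $w(q)=0$, we find $\partial_z(\theta(q))=d\theta(q,z)$ at that point. On the other hand, $d\theta(q,z)=\partial_q(\theta(z))-\partial_z(\theta(q))$. Hence
\[
2(d\theta)_{sq}(q,z)=\frac{d}{ds}\,\theta_{sq}(z).
\]
Integrate this polynomial identity from $s=0$ to $s=1$. The right-hand side gives zero. By \eqref{eq:theta} and homogeneity, the left-hand side gives $-\frac{4}{N-1}\Phi_q(q,z)$.

Thus $\Phi_q(q,z)=0$ whenever $\omega(q,z)\ne0$, and so identically. The closed form $\Phi$ is annihilated by contraction with the Euler field, and Cartan's formula yields $\Phi=0$. We may therefore write $B=d\varphi$ with $\varphi$ homogeneous of degree $N$. Replacing $\gamma$ by $\gamma-\delta\varphi$, we may assume that $B=0$.

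Equation \eqref{eq:wtheta} now says that $d\gamma_q\wedge dw=0$, so $\gamma_q$ is a polynomial in $w$ for generic $q$. Applying \eqref{eq:gauss} to each of its homogeneous components, we obtain
\begin{equation}\label{eq:gamma}
\gamma(\xi,\eta)=\sum_i f_i(\xi+\eta)\,\omega(\xi,\eta)^i
\end{equation}
with homogeneous polynomials $f_i$ of degree $N-2i$. As $\gamma$ is symmetric and normalized, only even $i\ge2$ occur. Assume that $\gamma\ne0$, and let $j$ be the least index with $f_j\ne0$.

\emph{Step 2: $j=2$.} Consider the terms of \eqref{eq:main} of total degree $j+1$ in $\xi_1,\xi_2,\xi_3$. The first summand has degree $N+1>j+1$ in these variables and does not contribute. The other three values of $\tau$ have no terms of degree less than $j$ in them. Put $G(x,y)=(x+y)^j-x^j-y^j$. In degree $j$, the value $\tau(\xi_2,\xi_1,\xi_4)$ equals $f_j(\xi_4)G(w_1,w_2)$, and $\tau(\xi_3,\xi_4,\xi_1)$ is zero. We obtain
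\[
G(w_1,w_2)\,w_3=G(w_3,w_2)\,w_1.
\]
So $G$ is linear in its first argument, which means that $j=2$.

\emph{Step 3: $N=4$.} Substitute $(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,rq,\eta,sq)$ in \eqref{eq:main}, where $q=\xi+\eta$ and $r,s$ are scalars. The first and third summands vanish, and what remains gives
\[
\tau(rq,\xi,sq)+\tau(rq,\eta,sq)=0.
\]
By \eqref{eq:gamma}, the first of these two terms equals
\[
\sum_i\omega(\xi,\eta)^i\Bigl(r^if_i(\xi+rq)-s^if_i(\xi+sq)+(s^i-r^i)f_i(\xi+rq+sq)\Bigr).
\]
The coefficient of $r^2s$ therefore gives $\partial_qf_2(\xi)+\partial_qf_2(\eta)=0$, after division by $\omega(\xi,\eta)^2$. For $\eta=\xi$, Euler's formula turns this into $4(N-4)f_2=0$. Thus $N=4$, and $\gamma$ is a multiple of $\omega^2$.
\end{proof}

We also need to know how the bracket can vary when the associator is close to $\kappa$.

\begin{proposition}\label{prop:const2}
Let $N\ge5$. Let $\tau$ be admissible and homogeneous of degree $N$, and let $v$ be antisymmetric, cyclic and homogeneous of degree $N-2$. If $E(\omega,\tau)+E(v,\kappa)=0$, then $v(\xi,\eta)=f(\xi+\eta)\,\omega(\xi,\eta)$ for a polynomial $f$.
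\end{proposition}

\begin{proof}
In the notation of \eqref{eq:ell}, the polynomial $E(v,\kappa)$ is the left-hand side of \eqref{eq:main} with $\kappa$ in place of $\tau$ and $\ell_p$ in place of $\omega(p,-)$. Let $\Pi\subset V$ be a plane on which $\omega$ is nonzero. For $0\ne p\in\Pi$, both linear forms $\ell_p$ and $\omega(p,-)$ vanish at $p$, so on $\Pi$ the first is a multiple of the second. Since $E(\omega,\kappa)=0$, it follows that $E(v,\kappa)$ vanishes on $\Pi$. By Proposition \ref{prop:const} applied to $\Pi$, so does $\tau$.

Write $\tau=\delta\gamma$ with $\gamma$ symmetric. After subtracting a coboundary from $\gamma$, we may assume that $\gamma(\xi,\xi)=0$. Then (H1) shows that $\gamma$ vanishes on every plane $\Pi$ as above. Hence $\gamma=0$, and $E(v,\kappa)=0$.

Make the substitution of Step 1 in this last equation. The part that is bilinear in $y,z$ is $w(\eta)\bigl(w(z)\ell_q(y)-w(y)\ell_q(z)\bigr)$. Thus $\ell_q=f(q)\,\omega(q,-)$ for a rational function $f$, which is a polynomial by \eqref{eq:gauss}.
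\end{proof}

\section{The case of arbitrary bivectors}

We first transfer these two propositions to variable coefficients.

\begin{proposition}\label{prop:var}
Let $\pi$ be a nowhere vanishing bivector field on a ball, and let $\tau$ be an admissible operator of finite order.
\begin{enumerate}
\item If $E(\pi,\tau)=0$, then $\tau-\lambda Q_\pi$ is a tensor for a unique function $\lambda$. If $\lambda$ is identically zero, then $\tau=0$.
\item Suppose that $\pi$ is Poisson and that $E(\pi,\tau)+E(v,Q_\pi)=0$, where $v$ is an antisymmetric operator of finite order that is cyclic for the pointwise product. Then $v=D\pi+\rho$ for a differential operator $D$ and a bivector field $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the top homogeneous component of $\tau$ satisfies the hypothesis of Proposition \ref{prop:const} at each point $x$, with $\omega=\pi_x$. So $\tau$ has degree at most four, and its component of degree four is $\lambda(x)$ times that of $Q_\pi$. The latter is nowhere zero, so $\lambda$ is smooth and unique. If $\lambda=0$, the case $N=3$ of the same proposition gives $\tau=0$.

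In (2), we argue by induction on the degree $m$ of $v$. If $m\le2$, then $v$ is a bivector by \eqref{eq:ell}. Let $m\ge3$. If $\tau$ had degree greater than $m+2$, its top component would contradict Proposition \ref{prop:const}. The component of degree $m+4$ of our equation is therefore the equation of Proposition \ref{prop:const2} at each point. So the top component of $v$ is $f(x;\xi+\eta)\,\pi_x(\xi,\eta)$. Here $f$ is smooth in $x$, since multiplication by $\pi_x$ is a smooth family of injective linear maps.

Let $D$ be the operator with symbol $f$. As $\pi$ is Poisson, we have $E(D\pi,Q_\pi)=DE(\pi,Q_\pi)=0$. Thus $v-D\pi$ satisfies the same hypotheses as $v$ and has smaller degree.
\end{proof}

\begin{theorem}\label{th:main}
Let $\pi$ be a bivector field that is nonzero on a dense subset of $M$. For a star product $\star$ for $\pi$, the following conditions are equivalent.
\begin{enumerate}
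\item The identity $(a\star a)\star a=a\star(a\star a)$ holds.
\item The product $\star$ is power-associative.
\item Each point of some dense open subset of $M$ has a neighbourhood on which $\star$ is classical or conformally associative.
\end{enumerate}
When they hold, $(A[[\hbar]],\circ)$ is a special Jordan algebra.
\end{theorem}

\begin{proof}
Under condition (3), the algebra $A[[\hbar]]$ embeds into the product of its restrictions to the neighbourhoods in question. On each of them, $\star$ is power-associative and $\circ$ is the restriction of the symmetrization of an associative product. This proves (2) and the last assertion. Clearly, (2) implies (1).

Assume (1), and take any ball on which $\pi$ is nowhere zero. If $\alpha=0$ on that ball, Lemma \ref{lm:classical} applies. Otherwise, write $\alpha=\hbar^nT+O(\hbar^{n+1})$ with $T\ne0$ and $n\ge1$. By Proposition \ref{prop:var}(1), $T-\lambda Q_\pi$ is a tensor for a function $\lambda$ that is not identically zero. To prove (3), it suffices to show that
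\begin{equation}\label{eq:claim}
\text{$\star$ is conformally associative on every ball on which $\lambda$ has no zeros.}
\end{equation}

On such a ball, write $\lambda=\varepsilon u^2$ with $\varepsilon=\pm1$, and put
\[
t=\varepsilon\hbar^n,\qquad \beta=\alpha/t,\qquad \sigma=u\pi.
\]
We consider brackets of the form $g=D[-,-]$ with $D=u+O(\hbar)$. Each of them is normalized, reduces to $\sigma$ modulo $\hbar$, and is cyclic for $\circ$. By Lemma \ref{lm:id}, it satisfies
\begin{equation}\label{eq:Ebeta}
E(g,\beta)=0.
\end{equation}
We shall construct, by induction on $r\ge1$, such a bracket with
\begin{equation}\label{eq:ind}
\Lambda_g\equiv0,\qquad \beta\equiv Q_g\pmod{\hbar^r}.
\end{equation}
Since $\beta^\Sigma=0$, these congruences imply $J_g\equiv0\pmod{\hbar^r}$.

For $r=1$, take $D=u$. The operator $Q_\sigma-u^2Q_\pi$ is a tensor, and hence so is $\varepsilon T-Q_\sigma$. This tensor is admissible, and $E(\sigma,\varepsilon T-Q_\sigma)=0$ by \eqref{eq:Ebeta} and Lemma \ref{lm:id}(2). It vanishes by Proposition \ref{prop:var}(1). So \eqref{eq:ind} holds for $r=1$, and in particular $\sigma$ is Poisson.

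Now suppose that \eqref{eq:ind} holds for some $r\ge1$.

\emph{Step 1: an auxiliary bracket satisfying the Leibniz rule.} Let $L$ be the coefficient of $\hbar^r$ in $\Lambda_g$. We have $\alpha\equiv tQ_g\pmod{\hbar^{r+1}}$. Modulo $\hbar^r$, the map $g(-,e)$ is a derivation of $g$, and hence of $Q_g$. So the right-hand side in Lemma \ref{lm:id}(3) vanishes modulo $\hbar^{r+1}$, and $L$ is a symmetric cocycle in its first two arguments. By (H1), its symbol is $\delta_1h$, where $h(\xi,\eta)$ is normalized and all its terms have degree at least two in $\xi$. Here $\delta_i$ means $\delta$ applied in the $i$-th variable.

The right-hand side in Lemma \ref{lm:id}(4) also vanishes modulo $\hbar^{r+1}$, because its four terms cancel in pairs once $\alpha$ is replaced by $tQ_g$. This gives $\delta_1\delta_2(h+h^{\op})=0$. Write $h=h'+h''$, where $h''$ is the part linear in $\eta$. The map $\delta_1\delta_2$ kills the terms that are linear in one of the variables, and is injective on the span of the other terms. So $h'$ is antisymmetric.

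The operator $v=h'+h''-(h'')^{\op}$ is then antisymmetric and satisfies $\delta_1v=L$. Consequently, the bracket $g'=g-\hbar^rv$ has $\Lambda_{g'}\equiv0\pmod{\hbar^{r+1}}$. Both $g$ and $g'$ are cyclic modulo $\hbar^{r+1}$, so $v$ is cyclic for the pointwise product.

\emph{Step 2: the Leibniz rule for $g$.} Write $\beta-Q_{g'}=\hbar^r\tau+O(\hbar^{r+1})$. By Lemma \ref{lm:id}(1), applied modulo $\hbar^{r+1}$, the operator $\tau$ is admissible. Since $E(g',Q_{g'})=0$, the coefficient of $\hbar^r$ in \eqref{eq:Ebeta} is
\begin{equation}\label{eq:lin}
E(\sigma,\tau)+E(v,Q_\sigma)=0.
\end{equation}
Proposition \ref{prop:var}(2) gives $v=D'\sigma+\rho$ with a bivector $\rho$. Replace $g$ by $(1-\hbar^rD')g$. Modulo $\hbar^{r+1}$ the new bracket equals $g'+\hbar^r\rho$, and so it satisfies the Leibniz rule to that order.

\emph{Step 3: the associator.} We may now repeat the derivation of \eqref{eq:lin} with $g'=g$ and $v=0$. The coefficient $\tau$ of $\hbar^r$ in $\beta-Q_g$ is thus admissible and satisfies $E(\sigma,\tau)=0$. Hence $\tau-\mu Q_\sigma$ is a tensor for some function $\mu$. Replace $g$ by $(1+\frac12\hbar^r\mu)g$. The Leibniz rule still holds modulo $\hbar^{r+1}$, since $\mu\sigma$ is a bivector. The new $\tau$ is a tensor, and it again satisfies $E(\sigma,\tau)=0$, so it vanishes. This is \eqref{eq:ind} for $r+1$.

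At the $r$-th stage, $D$ was multiplied by an operator of the form $1+O(\hbar^r)$, and the ball was not changed. The process therefore converges, and the limit satisfies \eqref{eq:LL}. This proves \eqref{eq:claim}.
\end{proof}

Both kinds of star products exist whenever the theorem allows them. Every $\pi$ has the classical quantization with $P=\pi$. If $u$ has no zeros and $u\pi$ is Poisson, let $*$ be an associative star product for $u\pi$, which exists by \cite{Ko}. Then
\begin{equation}\label{eq:conf}
a\star b=\frac12(a*b+b*a)+\frac1{2u}(a*b-b*a)
\end{equation}
is a conformally associative star product for $\pi$, with $t=\hbar^2/4$.

On a phase space with a nondegenerate bracket, the two kinds cannot coexist.

\begin{corollary}\label{cor:nondeg}
Let $M$ be connected, with $\dim M\ge4$, and let $\pi$ be nondegenerate. A star product for $\pi$ that satisfies \eqref{eq:cube} is either classical on $M$ or conformally associative near every point. In particular, it is classical if there is a single point near which $\pi$ is not conformally Poisson.
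\end{corollary}

\begin{proof}
If $\alpha=0$, use Lemma \ref{lm:classical}. Otherwise, let $T$ be the first nonzero coefficient of $\alpha$ on $M$. By Proposition \ref{prop:var}(1), $T-\lambda Q_\pi$ is a tensor for a globally defined function $\lambda$ that is not identically zero. Let $\Omega=\pi^{-1}$. Where $\lambda\ne0$, we have seen that locally $\lambda=\pm u^2$ with $u\pi$ Poisson, that is, with $\Omega/u$ closed. Hence
\[
d\lambda\wedge\Omega=2\lambda\,d\Omega
\]
there. This equation holds trivially outside the support of $\lambda$, so it holds on $M$ by continuity. In dimension at least four, multiplication by $\Omega$ is injective on one-forms. It follows that $d\lambda=\lambda\vartheta$ for a smooth one-form $\vartheta$. Therefore $\lambda$ has no zeros, and \eqref{eq:claim} applies.
\end{proof}

\begin{example}
A charged particle in a magnetic field has phase space $\mathbb{R}^6$ with $\Omega=\sum dp_i\wedge dx_i+F$, where $F$ is a two-form in $x_1,x_2,x_3$ and $dF$ is the density of magnetic charge. The $R$-flux bracket is obtained from the case of constant density by exchanging positions and momenta.

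Here $d\Omega\wedge\Omega=0$. If $\Omega$ is conformally closed on an open set, then $d\Omega=\vartheta\wedge\Omega$ there for a one-form $\vartheta$. This gives $\vartheta\wedge\Omega^2=0$, so $\vartheta=0$ and $dF=0$ on that set. Thus, as soon as some magnetic charge is present, every star product satisfying \eqref{eq:cube} is classical on all of $\mathbb{R}^6$. After an equivalence we have $a\star a=a^2$, so evaluation at a point assigns zero variance to every observable.
\end{example}

\begin{example}
The four-dimensional non-Lie Malcev algebra defines a linear bracket whose nonzero values on coordinates are
\[
\{x_1,x_2\}=-x_2,\quad \{x_1,x_3\}=-x_3,\quad \{x_1,x_4\}=x_4,\quad \{x_2,x_3\}=2x_4.
\]
We have $J_\pi(x_1,x_2,x_3)=-6x_4$, but $x_4^{-3}\pi$ is Poisson. On the set $x_4\ne0$, formula \eqref{eq:conf} gives a power-associative quantization of this non-Poisson bracket whose anticommutator is not associative.
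\end{example}

\section{Flexible star products and Kokoris algebras}

A product is \emph{flexible} if $(a\star b)\star a=a\star(b\star a)$, which implies \eqref{eq:cube}. We write $\Lambda$, $Q$, $J$ for the operations attached to $g=[-,-]$, and $L_a$ for $\circ$-multiplication by $a$. The associator of $\star$ is
\begin{equation}\label{eq:assoc}
\alpha(a,b,c)+\frac{\hbar}{2}\bigl(\Lambda(a,b;c)+\Lambda(b,c;a)\bigr)+\frac{\hbar^2}{4}(J-Q)(a,b,c).
\end{equation}
From this one recovers the known fact \cite{An} that flexibility is equivalent to $\Lambda=0$.

\begin{theorem}\label{th:flex}
Let $\star$ be a flexible star product for a nowhere vanishing bivector field. There is a unique $t\in\hbar A[[\hbar]]$ such that
\[
\Lambda=0,\qquad \alpha=t\circ Q,\qquad t\circ J=0.
\]
The element $t$ is central: $[t,-]=0$, and $L_t$ commutes with every $L_a$.
\end{theorem}

\begin{proof}
Near any point we can choose $a,c$ so that $\{a,\{a,c\}\}$ has no zeros. Then $\circ$-multiplication by $Q(a,a,c)$ is invertible, and the equation $\alpha(a,a,c)=t\circ Q(a,a,c)$ determines $t$ near that point. This proves uniqueness. By continuity, it remains to find a central $t$ with $\alpha=t\circ Q$ on each neighbourhood provided by Theorem \ref{th:main}; the cyclic sum then gives $t\circ J=0$. In the classical case we take $t=0$.

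In the conformally associative case, write $[-,-]=Zg$, where $Z$ is an invertible formal operator and $g=\sigma+O(\hbar)$ satisfies \eqref{eq:LL} with a constant parameter $t_0\ne0$. Both brackets satisfy the Leibniz rule, so computing $[a\circ a,c]$ gives
\[
(ZL_a-L_aZ)\,g(a,c)=0\qquad\text{for all }c.
\]
Near a point where $\sigma(a,-)\ne0$, the formal operator $g(a,-)$ is not a zero divisor, as one sees from principal symbols. Near a given point, every function is a difference of two functions $a$ with this property. Hence $Z$ commutes with every $L_a$, and therefore $Z=L_z$ for $z=Z(1)$.

It follows that $t_0\,g(b,g(z,a))=\alpha(z,b,a)=0$ for all $a,b$. The same remark on zero divisors gives $g(z,-)=0$. By the Leibniz rule, $Z$ then commutes with every $g(b,-)$. So $Q=Z^2Q_g$, and $t=t_0Z^{-2}(1)$ has the required properties.
\end{proof}

The algebras with $\Lambda=0$ and $\alpha=0$ are the Kokoris algebras; see \cite{Kok} and \cite[Prop.~5.1]{Do}. Once the Jacobi identity fails, they are the only flexible quantizations.

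\begin{corollary}
Suppose either that $J_\pi$ is nonzero on a dense subset of $M$, or that $M$ is connected and $\pi$ is nondegenerate and not Poisson. Then a star product for $\pi$ is flexible if and only if it is equivalent to
\[
ab+\frac{\hbar}{2}\pi_\hbar(da,db)
\]
for a formal bivector field $\pi_\hbar=\pi+O(\hbar)$.
\end{corollary}

\begin{proof}
The displayed products are flexible. Conversely, apply Theorem \ref{th:flex} on the set $\{\pi\ne0\}$, which is dense under either hypothesis. If $t\neq0$, its first nonzero coefficient $t_n$ satisfies $t_nJ_\pi=0$ and $\{t_n,-\}=0$, and either hypothesis rules this out. So $\alpha=0$ on $M$. By Lemma \ref{lm:classical}, we may assume that $\circ$ is the pointwise product. The condition $\Lambda=0$ then says that every coefficient of $[-,-]$ is a bivector.
\end{proof}

\begin{remark}
An alternative star product is flexible, and \eqref{eq:assoc} vanishes for $a=b$. Where $\pi\ne0$, this forces $t=\hbar^2/4$, hence $J=0$, and the product is associative. We thus recover the theorem of \cite{VO} quoted in the introduction.
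\end{remark}

\section{The case of almost Poisson domains}

Theorem \ref{th:main} needs the coefficients of the star product to be differential operators. Indeed, let $S$ be any normalized symmetric bilinear form on $A$ with scalar values. The product $ab+\frac\hbar2\{a,b\}+\hbar^2S(a,b)$ satisfies \eqref{eq:cube}. However, its fourth powers are ambiguous as soon as $S(a,a)\ne0$ for some $a$ with $1,a,a^2$ linearly independent. We now show that under full power-associativity, the restriction on the bracket holds without any locality assumption.

\begin{theorem}\label{th:domain}
Let $A$ be an almost Poisson algebra with nonzero bracket over a field $\kk$ of characteristic zero. Assume that $A$ is an integral domain, with field of fractions $K$. Let $\star$ be any power-associative $\kk[[\hbar]]$-bilinear product on $A[[\hbar]]$ with unit $1$ such that
\[
a\star b\equiv ab\pmod\hbar,\qquad a\star b-b\star a\equiv\hbar\{a,b\}\pmod{\hbar^2}.
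\]
Then either the anticommutator of $\star$ is associative, or there is a nonzero $\lambda\in K$ such that $\sqrt\lambda\,\{-,-\}$ is a Poisson bracket on $K(\sqrt\lambda)$.
\end{theorem}

\begin{proof}
Suppose that $\alpha\ne0$, and let $T\colon A^{\otimes3}\to A$ be its first nonzero coefficient. Write $\pi$ for the bracket of $A$. As before, $T$ is admissible, $T^\Sigma=0$ and $E(\pi,T)=0$. Power-associativity gives in addition $T(a^2,a,a)=0$.

\emph{Step 1: $T$ is a differential operator.} Extend $T$ to a $K$-trilinear form on $K\otimes_\kk A$ with values in $K$, and let $\fm$ be the kernel of the multiplication map $K\otimes_\kk A\to K$. We claim that
\begin{equation}\label{eq:order}
T(\fm^i,\fm^j,\fm^l)=0\qquad\text{for } i,j,l\ge1,\quad i+j+l=6.
\end{equation}

Take $y_1,\dots,y_6\in\fm$, and write $y_S=\prod_{i\in S}y_i$. Pull $T$ back to a polynomial algebra in six variables, and apply (H2) to its component of degree six. This gives a function $f$ on the proper nonempty subsets of $\{1,\dots,6\}$, invariant under taking complements, such that
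\[
T(y_{S_1},y_{S_2},y_{S_3})=f(S_1\cup S_2)-f(S_1)
\]
for every partition into three nonempty blocks. The linearization of $T(a^2,a,a)=0$ says that for every partition into four nonempty blocks,
\begin{equation}\label{eq:f}
3\sum_{i=1}^4f(S_i)=4\sum_{i=2}^4f(S_1\cup S_i).
\end{equation}
We must show that every solution of \eqref{eq:f} is constant.

The complement-invariant functions form a representation of $\mathfrak{S}_6$ whose irreducible constituents have shapes $(6)$, $(5,1)$ and $(4,2)$. Each of these contains a nonzero vector fixed by $\mathfrak{S}_4\times\mathfrak{S}_2$, so it is enough to consider solutions fixed by this subgroup. Let $f_{ij}$ be the value on a subset with $i$ elements in $\{1,2,3,4\}$ and $j$ elements in $\{5,6\}$, so that $f_{ij}=f_{4-i,2-j}$. Subtracting a constant, we may assume that $f_{10}=0$. Six instances of \eqref{eq:f}, labelled by the types of their blocks, read as follows:
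\[
\begin{array}{ll}
(12,10,10,10)\colon & f_{30}=4f_{20},\\
(20,02,10,10)\colon & 3f_{02}=f_{20}+8f_{30},\\
(11,11,10,10)\colon & 3f_{11}=2f_{20}+4f_{21},\\
(20,20,01,01)\colon & 3f_{01}+3f_{20}=2f_{02}+4f_{21},\\
(30,10,01,01)\colon & 3f_{30}+6f_{01}=4f_{02}+8f_{11},\\
(21,10,10,01)\colon & 3f_{21}+3f_{01}=4f_{20}+8f_{11}.
\end{array}
\]
The first four express all values in terms of $f_{20}$ and $f_{21}$. The last two then become $f_{20}=4f_{21}$ and $29f_{20}=11f_{21}$. So $f=0$, and \eqref{eq:order} is proved.

\emph{Step 2: symbols.} Choose a transcendence basis $(x_i)$ of $K$ over $\kk$ inside $A$, and let $\partial_i$ be the corresponding derivations. In characteristic zero, Taylor expansion identifies each quotient $(K\otimes_\kk A)/\fm^m$ with a truncated polynomial algebra over $K$. By \eqref{eq:order}, $T$ is therefore an operator of degree at most five in the $\partial_i$, with coefficients in $K$. Moreover, an operator of finite degree that vanishes on $A$ has zero coefficients. So $T$ extends, together with its identities, to every algebraic extension of $K$.

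Each element of such an extension is killed by all but finitely many $\partial_i$. Symbols thus make sense as functions on $\bigoplus_iK\,dx_i$ that are polynomial on finite-dimensional subspaces, and they obey the same rules as before. Apply Proposition \ref{prop:const} on the finite-dimensional subspaces on which $\pi\ne0$. As in Proposition \ref{prop:var}(1), we find that $T-\lambda Q_\pi$ is a tensor for some $\lambda\in K$, and that $\lambda\ne0$ because $T\ne0$.

Put $\sigma=\sqrt\lambda\,\pi$. Then $T-Q_\sigma$ is an admissible tensor, and $E(\sigma,T-Q_\sigma)=0$. The case $N=3$ of Proposition \ref{prop:const} gives $T=Q_\sigma$. Hence $J_\sigma=T^\Sigma=0$.
\end{proof}

\end{document}
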